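\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Dimensions and Equations of \\ Moment Varieties of Polytopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
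\maketitle

\begin{abstract}
\noindent
Kohn, Shapiro and Sturmfels found the dimension and the prime ideal of the variety of moments of a simplicial $d$-polytope along one axis. We go beyond one axis in two ways. First, their Hankel minors generate all universally valid relations on up to $d/2$ axes, and this bound is sharp. Second, we study the variety of all moments of order at most $r$. We prove that its dimension equals the parameter count, for every $r$, for all polygons, for all but finitely many types of simplicial $3$-polytopes, and for an infinite family in each dimension. For polytopes with sparse graphs, in any dimension, the count is correct unless the numbers of parameters and moments differ by less than a constant.
\end{abstract}

\section{Introduction}

A convex polytope can be recovered from finitely many of its moments. Gravin, Lasserre, Pasechnik and Robins \cite{GLPR} do this for a polytope with $n$ vertices by using moments of order about $2n$ along a few axes. A polytope in $\RR^d$ has far more moments of such orders than it has parameters, so the moments satisfy polynomial relations. This article is about where these relations begin and what they are.

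We use the framework of Kohn, Shapiro and Sturmfels \cite{KSS}. Let $\cP$ be a combinatorial type of simplicial $d$-polytopes with $n$ vertices, where $d\geq 2$. The moments
\[
m_I \,=\, \frac{1}{{\rm vol}(P)}\int_P w^I\,{\rm d}w \qquad (I\in\NN^d)
\]
of a polytope $P$ of this type are rational functions of its vertices $X=(x_1,\dots,x_n)$. For a finite set $\cA\subset\NN^d\setminus\{0\}$, the moments indexed by $\cA\cup\{0\}$ parametrize the \emph{moment variety} $\cM_\cA(\cP)\subset\PP^{|\cA|}$. Taking all moments of order at most $r$ gives
\[
\cM_{[r]}(\cP)\,\subset\,\PP^{N_r-1},\qquad\text{where}\quad N_r=\binom{d+r}{d}.
\]
We say that this variety has the \emph{expected dimension} if
\begin{equation}\label{eq:expected}
\dim \cM_{[r]}(\cP)\,=\,\min\{\,nd,\;N_r-1\,\}.
\end{equation}

The moments along a single axis are understood completely. By \cite[Lemma 3.2 and Theorem 3.3]{KSS}, their variety has dimension $2n-d-1$, the first relation occurs in order $2n-d$, and the prime ideal is generated by Hankel minors. For mixed moments, \cite{KSS} treats simplices and quadrilaterals. Burman, Fr\"oberg and Shapiro \cite{BFS} studied harmonic and anti-harmonic moments of polygons, and Shapiro \cite{Sh} derived linear compatibility conditions for moments in many directions. We know of no earlier proof of (\ref{eq:expected}), in all orders, for an infinite family of types in a fixed dimension. The counterpart of (\ref{eq:expected}) for finitely supported measures is the Alexander--Hirschowitz Theorem \cite{AH}.

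\begin{example}[$d=2$, $n=100$] \rm
The first relation among the moments of a $100$-gon along one axis has order $198$. Theorem \ref{thm:polygon} shows that the $189$ nonconstant moments of order at most $18$ are algebraically independent. In order $19$ the moment variety has dimension $200$ in $\PP^{209}$, so all parameters are already visible there.
\end{example}

Here is an overview of the results. Section \ref{sec:tangent} describes the tangent spaces of moment varieties. Section \ref{sec:axes} extends the Hankel theorem of \cite{KSS}, with its Gr\"obner basis and degree formula, from one axis to $\lfloor d/2\rfloor$ axes. No further extension is possible (Theorem \ref{thm:axes}).

Our main results concern (\ref{eq:expected}). Section \ref{sec:polygons} proves it for all polygons and all orders (Theorem~\ref{thm:polygon}). Section \ref{sec:sparse} treats polytopes whose graphs have bounded degeneracy, such as stacked polytopes. For these, (\ref{eq:expected}) holds unless $|nd+1-N_r|$ is less than a constant that depends on neither $n$ nor $r$ (Theorem \ref{thm:sparse}). Section \ref{sec:three} removes this exception in dimension three: every simplicial $3$-polytope with sufficiently many vertices satisfies (\ref{eq:expected}) for every $r$ (Theorem \ref{thm:three}). The same holds for free sums of a polygon and a simplex in all dimensions. Section \ref{sec:outlook} lists the cases that remain open.

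\section{Tangent Spaces}\label{sec:tangent}

We label the vertices $1,\dots,n$, and we allow $X$ to be any real configuration, convex or not. The word \emph{generic} means outside a proper algebraic subset. For $t=(t_1,\dots,t_d)$ put $\ell_x=1-x\cdot t$. We abbreviate $\ell_j=\ell_{x_j}$ and $\ell_\tau=\prod_{j\in\tau}\ell_j$. An ordered facet $\tau=(j_1,\dots,j_d)$ has a normal vector $\nu_\tau$, defined by
\[
\nu_\tau\cdot\eta\,=\,\det(\eta,\,x_{j_2}-x_{j_1},\dots,x_{j_d}-x_{j_1}).
\]
Thus $\det(x_\tau)=\nu_\tau\cdot x_{j_1}$. We order the facets so that all normals point outward on some convex realization. For polytopes $P$ near that realization we have, by \cite{GPSS} and \cite[Section 2]{KSS},
\begin{equation}\label{eq:F}
\FF\,:=\,\sum_\tau\frac{\det(x_\tau)}{\ell_\tau}
\,=\,d!\int_P\frac{{\rm d}w}{(1-w\cdot t)^{d+1}}
\,=\,{\rm vol}(P)\sum_I\frac{(|I|+d)!}{I!}\,m_I\,t^I .
\end{equation}
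The first sum is defined for all $X$, and it is additive in the oriented boundary cycle. For the boundary of a $d$-simplex $\sigma$ it equals $d!\,{\rm vol}(\sigma)/\ell_\sigma$, where the volume is signed.

Fix $r$, write $N=N_r$, and set $N_j=0$ for $j<0$. The ring $R=\RR[[t]]/\langle t_1,\dots,t_d\rangle^{r+1}$ has dimension $N$. The \emph{rank} of a space of power series is the dimension of its image in $R$. For a subspace $A\subset R$, the notation $\psi\in A$ means that the image of $\psi$ lies in $A$.

Let $\partial_\xi$ be the derivative with respect to $X$ in the direction $\xi=(\xi_1,\dots,\xi_n)$, and let $V_j$ be the span of the $d$ partial derivatives of $\FF$ with respect to $x_j$. By (\ref{eq:F}), the number $\dim\cM_{[r]}(\cP)+1$ is the generic rank of
\begin{equation}\label{eq:W}
W\,=\,\RR\FF+V_1+\dots+V_n .
\end{equation}

\begin{lemma}\label{lem:tangent}
We have $\lambda\FF+\partial_\xi\FF=\sum_\tau\Psi_\tau(\lambda,\xi)$, where the sum is over all facets and
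\[
\Psi_\tau(\lambda,\xi)\,=\,\frac{\lambda\det(x_\tau)}{\ell_\tau}+\sum_{j\in\tau}\frac{\nu_\tau\cdot\xi_j}{\ell_j\,\ell_\tau}.
\]
\end{lemma}

\begin{proof}
It suffices to check this for convex $P$. The derivative of the integral in (\ref{eq:F}) is the boundary integral of the integrand times the normal velocity. In barycentric coordinates $u$ on $\tau$, that facet contributes
$d!\sum_j(\nu_\tau\cdot\xi_j)\int u_j(\sum_i u_i\ell_i)^{-d-1}{\rm d}u$.
The last integral, taken over the standard simplex, equals $1/(d!\,\ell_j\ell_\tau)$.
\end{proof}

Put $\Psi^k=\sum_{\tau\ni k}\Psi_\tau$. The remaining terms in Lemma \ref{lem:tangent} do not involve $x_k$. A facet $\tau\ni k$ is \emph{isolated at $k$} if it spans a hyperplane that is not spanned by another facet through $k$. The next lemma uses Laplace transforms of cones, as in \cite{BV}.

\begin{lemma}\label{lem:poles}
Suppose that $x_k$ is nonzero and distinct from its neighbors, and that some facet is isolated at $k$.
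\begin{itemize}
\item[(a)] The function $\Psi^k(\lambda,\xi)$ has a double pole along $\ell_k=0$ if and only if $\xi_k\neq0$.
\item[(b)] If it has no pole along $\ell_k=0$, then $\lambda=0$, $\xi_k=0$, and $\nu_\tau\cdot\xi_j=0$ for every facet $\tau$ isolated at $k$ and every $j\in\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y_j=x_k-x_j$ and $q_\tau=\prod_{j\in\tau\setminus k}(y_j\cdot t)$. On the hyperplane $\ell_k=0$ we have $\ell_j=y_j\cdot t$. Computing the coefficient of $\ell_k^{-2}$ from Lemma \ref{lem:tangent}, and again from (\ref{eq:F}), gives
\begin{equation}\label{eq:double}
\sum_{\tau\ni k}\frac{\nu_\tau\cdot\xi_k}{q_\tau}\,=\,(\xi_k\cdot t)\,\rho,
\qquad\text{where}\quad \rho=\sum_{\tau\ni k}\frac{\det(x_\tau)}{(x_k\cdot t)\,q_\tau}.
\end{equation}
If $\xi_k=0$, then the coefficient of $\ell_k^{-1}$ is
\begin{equation}\label{eq:simple}
\lambda\rho\,+\,\sum_{\tau\ni k}\,\sum_{j\in\tau\setminus k}\frac{\nu_\tau\cdot\xi_j}{(y_j\cdot t)\,q_\tau}.
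\end{equation}
These expressions are homogeneous in $t$, so they vanish on $\ell_k=0$ only if they vanish identically.

Change the signs of the vectors $x_k$ and $y_j$ so that they all lie in an open half-space. Every nonzero summand of $\rho$ is then the Laplace transform of a signed measure with constant density on a $d$-dimensional cone. The other terms indexed by $\tau$, on the left in (\ref{eq:double}) and in (\ref{eq:simple}), vanish if $\nu_\tau=0$. Otherwise they are transforms of measures on a simplicial cone that spans $\nu_\tau^\perp$. In (\ref{eq:double}) the density is constant. In (\ref{eq:simple}) it is a linear form with coefficients $\pm\nu_\tau\cdot\xi_j$.

The Laplace transform is injective. Measures with densities on distinct hyperplanes cannot cancel each other, nor can they cancel a measure with a density on $\RR^d$. Taking $\xi_k=\nu_\tau$ for an isolated facet $\tau$ thus shows $\rho\neq0$. Both claims follow.
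\end{proof}

The projective transformation $\gamma_p(x)=x/(1-x\cdot p)$ replaces $\ell_j(t)$ by $\ell_j(t+p)/\ell_j(p)$. Hence
\begin{equation}\label{eq:shift}
\FF(\gamma_pX;\,t)\,=\,\FF(X;\,t+p).
\end{equation}
Let $\cX$ be an irreducible variety of configurations, with dense real points, that is preserved by all $\gamma_p$. Let $E(X)$ be a space of rational functions, regular at $t=0$, that depends rationally on $X\in\cX$. We call it \emph{covariant} if $E(\gamma_pX)$ is obtained from $E(X)$ by substituting $t+p$ for $t$. By (\ref{eq:shift}), the spaces $\RR\FF$ and $V_j$ are covariant.

\begin{lemma}\label{lem:wronski}
Let $E$ be covariant of dimension $s\geq1$. For generic $X\in\cX$, some element of $E(X)$ is nonzero at $t=0$, and $E(X)$ has rank $s$ whenever $r\geq s-1$.
\end{lemma}

\begin{proof}
Any $s$ linearly independent power series have a nonzero generalized Wronskian with derivatives of order at most $s-1$; see \cite{BD}. So both assertions hold for Taylor expansions at a generic point $p$. Now replace $X$ by $\gamma_pX$.
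\end{proof}

\section{Several Axes}\label{sec:axes}

Fix $r\geq 2n-d$ and $1\leq h\leq d$. In this section, $\cA=\{je_i: 1\leq i\leq h,\ 1\leq j\leq r\}$ indexes the moments along the first $h$ coordinate axes. Let $H_i$ be the Hankel matrix $(c_{a+b})$, with $0\leq a\leq n$ and $0\leq b\leq r+d-n$, whose entries are
\[
c_0=\dots=c_{d-1}=0,\qquad c_{d+j}=\binom{d+j}{d}m_{je_i}.
\]
The matrices $H_1,\dots,H_h$ share only the unknown $m_0$.

We recall the results of \cite[Section 3]{KSS}. On the $i$th axis, $\FF/\FF(0)$ is a rational function with numerator of degree at most $n-d-1$ and denominator of degree $n$. The series of all such functions, truncated in order $r$, form a variety of dimension $2n-d-1$. Its prime ideal is generated by the maximal minors of $H_i$. These are a Gr\"obner basis for the degree reverse lexicographic order with $m_0>m_{e_i}>m_{2e_i}>\cdots$, and the initial ideal is
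\begin{equation}\label{eq:initial}
\langle\, m_{(n-d)e_i},\dots,m_{(r-n)e_i}\,\rangle^{n+1}.
\end{equation}

\begin{theorem}\label{thm:axes}
Let $h\leq d/2$, and let $\cP$ be the cyclic $d$-polytope with $n$ vertices. The maximal minors of $H_1,\dots,H_h$ form a Gr\"obner basis for the prime ideal of $\cM_\cA(\cP)$. This variety has dimension $h(2n-d-1)$ and degree $\binom{r-n+d+1}{n}^h$. In particular, these minors generate all relations that hold for every $d$-polytope with $n$ vertices. If $h>d/2$ and $n\geq d+2$, then there are further such relations.
\end{theorem}

\begin{proof}
The ideals (\ref{eq:initial}) involve disjoint sets of unknowns, and none involves $m_0$. Hence the minors together form a Gr\"obner basis, their ideal has the stated dimension and degree, and $m_0$ is a nonzerodivisor modulo it. Setting $m_0=1$ gives the ideal of a product of $h$ irreducible complex varieties. So the minors generate a prime ideal.

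For $h\leq d/2$ it remains to show that the restrictions of $\FF/\FF(0)$ to the $h$ axes depend on $h(2n-d-1)$ parameters. We use induction on $n$ by splitting a vertex, as one does in rigidity theory \cite{Wh}. For $n=d+1$ the claim is clear from $\FF/\FF(0)=1/(\ell_1\cdots\ell_{d+1})$.

Write $\FF_n$ for the function $\FF$ of the cyclic polytope with $n$ vertices. By Gale's evenness condition, identifying two consecutive vertices turns its boundary cycle into that for $n-1$ vertices, provided $n\geq d+2$. Let $\Sigma$ be the set of all $\sigma\subset\{1,\dots,n-1\}$ for which $\sigma\cup\{n+1\}$ is a facet of the cyclic polytope with $n+1$ vertices. Put $x_{n+1}=x_n+\eps w$ and $y_j=x_j-x_n$. The two boundary cycles differ by the boundaries of the simplices $\sigma\cup\{n,n+1\}$, so
\[
\FF_{n+1}\,=\,\FF_n+\frac{\eps}{\ell_n\ell_{n+1}}\sum_{\sigma\in\Sigma}\frac{\det(w,y_\sigma)}{\ell_\sigma},
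\]
where the sets $\sigma$ are oriented coherently.

On the axis $t=ze_i$, expand $\FF_{n+1}/\FF_{n+1}(0)$ as $\sum_j\alpha_{ji}/(1-x_{ji}z)$. For fixed $\eps\neq0$, the restrictions to the axes determine the following quantities, up to finitely many choices:
\[
x_{ji}\ \ (j\leq n),\qquad \alpha_{ji}\ \ (j<n),\qquad w_i,\qquad \alpha_{n+1,i}\qquad\quad(1\leq i\leq h).
\]
All of them extend regularly to $\eps=0$. There the first two groups do not depend on $w$, and they encode the restrictions of $\FF_n/\FF_n(0)$. Up to a nonzero factor that is independent of $w$, the limit of $\alpha_{n+1,i}$ is $g_i(w)/w_i$, where
\[
g_i(w)\,=\,\sum_{\sigma\in\Sigma}\frac{\det(w,y_\sigma)}{\prod_{j\in\sigma}y_{ji}}.
\]
The rank of the Jacobian therefore grows by $2h$ if the linear forms $w_1,\dots,w_h,g_1,\dots,g_h$ are independent.

To check this we may specialize to $x_d=\dots=x_{n-1}$, which reduces us to $n=d+1$. Then $\Sigma$ consists of the sets $\{1,\dots,d\}\setminus\{j\}$ with $j\equiv d \pmod 2$. Let $\pi$ be the projection onto the span of these $y_j$, along the span of the other $y_j$. By Cramer's rule, $g_i(w)$ is a nonzero multiple of $(\pi w)_i$. The image and the kernel of $\pi$ are generic subspaces of dimension at least $h$. Hence the $2h$ forms $(\pi w)_i$ and $(w-\pi w)_i$ are independent, and the induction is complete.

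Finally, the affine maps that fix the first $h$ coordinate functions preserve our moments. They form a group of dimension $(d-h)(d+1)$, which acts freely on spanning configurations. So every type $\cP$ satisfies
\[
\dim\cM_\cA(\cP)\,\leq\, nd-(d-h)(d+1)\,=\,h(2n-d-1)-(2h-d)(n-d-1).
\]
There are finitely many types, and every polytope is a limit of simplicial polytopes with the same number of vertices. This proves the last claim.
\end{proof}

\begin{remark} \rm
For $h\geq2$ the variety depends on the type. If the vertex $j$ has only $d$ neighbors, then $\alpha_{ji}\prod_{l}(1-x_{li}/x_{ji})$, with $l$ running over these neighbors, does not depend on $i$. For $n\geq d+2$ this is an extra constraint.
\end{remark}

\section{Polygons}\label{sec:polygons}

From now on we consider all moments of order at most $r$. In the plane, Lemma \ref{lem:tangent} splits the tangent space into one summand for each edge. This allows us to use the Horace method of \cite{AH}, with the sides of a convex polygon as the lines.

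\begin{theorem}\label{thm:polygon}
The moment variety $\cM_{[r]}(\cP)$ of the $n$-gon has dimension $\min\{2n,\,r(r+3)/2\}$, for all $n\geq3$ and all $r\geq1$.
\end{theorem}

\begin{proof}
Affine images of a polygon realize every mean and every positive definite covariance matrix, so we may assume $r\geq3$. By (\ref{eq:F}), we can identify $R$ with the dual of the space $\Pi_r$ of polynomials $f(w)$ of degree at most $r$. Then $\FF$ is, up to a scalar, integration over the polygon. The two normals at a generic vertex are independent. Hence $W$ is spanned by $\FF$ and the functionals
\[
f\,\mapsto\,\int_0^1 f\bigl(a+u(b-a)\bigr)\,p(u)\,{\rm d}u\qquad(\deg p\leq1),
\]
where $[a,b]$ runs over the edges. The rank of these functionals can only drop under specialization. If $b=a+\eps v$ and $\eps\to0$, then the span of the two functionals of $[a,b]$ tends to the span of $f(a)$ and $\partial_vf(a)$.

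Take a convex polygon $P$ with $m$ sides, where $3\leq m\leq r$. Let $L_1,\dots,L_m$ be affine equations of the sides in cyclic order, and let $p_j$ be the corner $L_j=L_{j+1}=0$. Divide the $j$th side into $e_j\geq1$ edges. For $1\leq j<m$, insert $\delta_j\in\{0,1\}$ infinitesimal edges at $p_j$, directed along the next side. Put $\delta_0=\delta_m=0$. The result is a limit of $n$-gons, where $n=\sum e_j+\sum\delta_j$.

We assign to side $j$ the functionals of its $e_j$ edges, the value at $p_j$ if $\delta_j=1$, and the derivative at $p_{j-1}$ if $\delta_{j-1}=1$. Their number is
\[
a_j\,=\,2e_j+\delta_{j-1}+\delta_j ,
\]
and they vanish on all multiples of $L_j$. Suppose that they vanish on $f=L_1\cdots L_{j-1}\,g$. The factor $L_1\cdots L_{j-1}$ has constant sign in the interior of side $j$. Hence $g$ has two zeros inside each of the $e_j$ edges. It also vanishes at $p_j$ if $\delta_j=1$, and at $p_{j-1}$ if $\delta_{j-1}=1$. So $g$ has $a_j$ distinct zeros on the line $L_j=0$. Therefore the functionals of side $j$ have rank at least $\min\{a_j,r+2-j\}$ on $L_1\cdots L_{j-1}\Pi_{r+1-j}$. Moreover, $\int_PL_1\cdots L_m\neq0$. This triangular structure gives
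\begin{equation}\label{eq:horace}
{\rm rank}(W)\,\geq\,1+\sum_{j=1}^m\min\{a_j,\,r+2-j\}.
\end{equation}

If $n\leq r$, then the choice $m=n$, $e_j=1$, $\delta_j=0$ gives rank $2n+1$. If $n>r$, take $m=r$, and begin with the following choice. Put $a_j=r+2-j$ for $j\geq2$, and pick $a_1\in\{r,r+1\}$ so that $\sum a_j$ is even. Let $\delta_{j-1}$ be the parity of $a_j+\dots+a_r$. Then each $e_j=(a_j-\delta_{j-1}-\delta_j)/2$ is a positive integer, and the number of edges is $n^*=\lfloor (N-1)/2\rfloor$.

For $n\leq n^*$ we decrease some of the $e_j$ and $\delta_j$, keeping $e_j\geq1$. Then (\ref{eq:horace}) gives rank $2n+1$. For $n>n^*$ we increase $e_1$, and (\ref{eq:horace}) gives rank $N$.
\end{proof}

\begin{example} \rm
The moment variety of the $n$-gon is a hypersurface exactly when $4n+2=r(r+3)$. The first solutions $(n,r)$ are $(4,3),(13,6),(17,7)$ and $(32,10)$. The first of these is the hypersurface of degree $18$ in \cite[Theorem 6.3]{KSS}. The second is mentioned at the end of \cite[Section 5]{KSS}.
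\end{example}

\section{Sparse Polytopes}\label{sec:sparse}

A type $\cP$ is \emph{$D$-degenerate} if every nonempty subgraph of its graph has a vertex of degree at most $D$. All $3$-polytopes are $5$-degenerate, and stacked $d$-polytopes are $d$-degenerate. Individual vertices may have arbitrarily large degree.

\begin{theorem}\label{thm:sparse}
There is a constant $c=c(d,D)$ such that, for every $D$-degenerate type $\cP$ of simplicial $d$-polytopes and every $r$,
\[
\dim\cM_{[r]}(\cP)\,\geq\,\min\{\,nd,\ N_r-1-c\,\},
\]
and $\cM_{[r]}(\cP)$ has the expected dimension whenever $|nd+1-N_r|\geq c$.
\end{theorem}

The idea is to move one vertex that takes part in a linear dependency. The terms that involve this vertex then lie in a fixed subspace of $R$. The next lemma shows that such a subspace is large. Its proof differentiates a family in its parameters, a device familiar from \cite{EKL}.

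\begin{lemma}\label{lem:span}
Let $A\subset R$ be a subspace and $Q$ a polynomial with $Q(0)\neq0$. Suppose that, for all $x$ in a nonempty open subset of $\RR^d$, the space $A$ contains a function $B_x/(Q\ell_x^2)$ with a pole along $\ell_x=0$, where $B_x$ is a polynomial of degree at most $b$. Then $\dim A\geq N_{r-b}$.
\end{lemma}

\begin{proof}
Multiplication by $Q$ is invertible on $R$, so we may take $Q=1$. The hypothesis is semialgebraic. On a smaller open set we can thus write our functions as $C_x/\ell_x^e$, where $e\in\{1,2\}$ is fixed, and $C_x$ is analytic in $x$, of degree at most $b$ in $t$, and not divisible by $\ell_x$.

All derivatives $\partial_x^\alpha(C_x/\ell_x^e)$ lie in $A$. Such a derivative has denominator $\ell_x^{e+|\alpha|}$. Its numerator has degree at most $b+|\alpha|$, and it is a nonzero scalar multiple of $t^\alpha C_x$ modulo $\ell_x$. Monomials of equal degree are independent modulo $\ell_x$. Comparing the highest poles, we see that the $N_{r-b}$ derivatives with $|\alpha|\leq r-b$ are linearly independent. Over the common denominator $\ell_x^{e+r-b}$ their numerators have degree at most $r$, so they stay independent in $R$.
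\end{proof}

In Section \ref{sec:three} some vertices will be in special position, and we allow for this now. A \emph{pinning} consists of the following data:
\begin{itemize}
\item a set $Y$ of \emph{pinned} vertices; the other vertices are called \emph{free};
\item a variety $\cX$ as in Section \ref{sec:tangent}, defined by conditions on the pinned vertices only;
\item a set $Y_0\subset Y$ of \emph{centers}, all of whose neighbors are pinned;
\item for each center $k$, a covariant space $E_k$ that depends only on the pinned vertices.
\end{itemize}
Its \emph{complexity} is $|Y|+\sum\dim E_k$. Its \emph{blocks} are $\RR\FF$, the spaces $V_j$ for $j\notin Y_0$, and the spaces $E_k$. The pinning is \emph{admissible} if, at a generic point of $\cX$, the points $x_j$ are distinct and nonzero, and the following two conditions hold.
\begin{itemize}
\item[(A1)] For every free vertex $k$, all facets through $k$ are isolated at $k$. The normals of the facets through any edge $kj$ span $(x_k-x_j)^\perp$.
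\item[(A2)] We have $\FF\neq0$, and $\dim V_j=d$ for $j\in Y\setminus Y_0$. These $V_j$, the $E_k$ and $\RR\FF$ form a direct sum in $\RR(t)$.
\end{itemize}
The empty pinning is admissible, as one sees on a convex realization. Its blocks are the summands in (\ref{eq:W}).

The \emph{size} of a set of blocks is the sum of their dimensions, and its \emph{rank} is the rank of their sum at a generic point of $\cX$. The set is \emph{independent} if rank and size agree. By Lemma \ref{lem:poles}, the block of a free vertex has dimension $d$.

\begin{proposition}\label{prop:window}
There is a constant $b=b(d,D,s)$ with the following property. For any admissible pinning of complexity at most $s$ on a $D$-degenerate type, every set of blocks of size less than $N_{r-b}$ is independent.
\end{proposition}

\begin{proof}
Consider a dependent set of size $M<N_{r-b}$. A dependency is a relation
\begin{equation}\label{eq:dep}
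\sum_\tau\Psi_\tau(\lambda,\xi)+\sum_{j\in Y_0}e_j\,=\,0\quad\text{in } R,\qquad e_j\in E_j,
\end{equation}
that involves only the given blocks. Let $J$ be the set of free vertices $j$ such that, at a generic point of $\cX$, some dependency has $\xi_j\neq0$. Since $r\geq b$, condition (A2) and Lemma \ref{lem:wronski} show that $J$ is nonempty, provided $b$ is large enough. Choose $k\in J$ with at most $D$ neighbors in $J$, and write $x=x_k$.

Omit the facets through $k$ from the left side of (\ref{eq:dep}), and let $A\subset R$ be the space of all resulting expressions, for the given blocks. Then $\dim A\leq M$, and $A$ does not depend on $x$. Let $\Xi$ be the space of pairs $(\lambda,\xi)$ with $\xi$ supported on $k$ and its neighbors in $J\cup Y$. At a generic point of $\cX$,
\begin{equation}\label{eq:inA}
\Psi^k(\lambda,\xi)\in A\qquad\text{for some $(\lambda,\xi)\in\Xi$ with $\xi_k\neq0$.}
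\end{equation}

The vertex $k$ may have many other neighbors, so we must reduce the denominator of $\Psi^k$. Mark one facet through $k$. For each neighbor $j\in J\cup Y$, also mark $d-1$ facets through $kj$ whose normals span $(x-x_j)^\perp$. Let $K$ consist of $Y$ and the vertices of the marked facets. Its cardinality is bounded in terms of $d,D,s$. Choose a generic point $o\in\RR^d$, and replace $x_j$ by $o+\eps(x_j-o)$ for every neighbor $j\notin K$ of $k$. These vertices are free. We obtain spaces $A_\eps$ and maps $\Psi^k_\eps$. Let $A'$ be the limit of $A_\eps$ in the Grassmannian as $\eps\to0$. Again $\dim A'\leq M$, and $A'$ does not depend on $x$.

Fix a generic $x$. Then (\ref{eq:inA}) holds for all small $\eps\neq0$. Let $Z\subset\Xi$ be the subspace on which $\lambda=0$, $\xi_k=0$, and each $\xi_j$ is parallel to $x-x_j$. All maps $\Psi_\eps^k$ vanish on $Z$, and the vector in (\ref{eq:inA}) is not in $Z$. Hence there are unit vectors $u_\eps$, in a fixed complement of $Z$, with $\Psi^k_\eps(u_\eps)\in A_\eps$. An accumulation point $u\notin Z$ satisfies $\Psi_0^k(u)\in A'$.

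For $\eps=0$, each facet through $k$ is either unchanged or contains the generic point $o$. So the marked facets are still isolated at $k$. By Lemma \ref{lem:poles}(b), the function $\Psi_0^k(u)$ has a pole along $\ell_x=0$. Facets with two vertices at $o$ contribute zero. Hence $\Psi_0^k(u)=B_x/(Q\ell_x^2)$, where $Q=\ell_o\prod_{j\in K\setminus k}\ell_j^2$ and $\deg B_x\leq2|K|$. Lemma \ref{lem:span} gives $M\geq N_{r-2|K|}$. This is a contradiction when $b\geq2|K|$.
\end{proof}

Proposition \ref{prop:window} leaves a gap $N-N_{r-b}$ of order $r^{d-1}$. We next reduce this to a constant. The exchange argument in Step 2 below adapts the stationarity lemma for secant varieties, due to {\AA}dlandsvik \cite{Ad} and to Blomenhofer and Casarotti \cite{BC}. It is important later that $c$ does not depend on the complexity $s$.

\begin{proposition}\label{prop:bounded}
There are constants $c=c(d,D)$ and $n_0=n_0(d,D,s)$ with the following property. Take an admissible pinning of complexity at most $s$ on a $D$-degenerate type with $n\geq n_0$ vertices. If the set of all blocks has size $M$, then its rank is at least $\min\{M,N-c\}$. If $M\geq N+c$, then its rank is $N$.
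\end{proposition}

\begin{proof}
The graph has at most $Dn$ edges, so at least $n/(2D+1)$ vertices have degree at most $2D$. For large $n$ there is thus a set $\cI$ of at least $\gamma n$ pairwise non-adjacent free vertices of degree at most $2D$. Here $\gamma>0$ depends only on $D$.

\smallskip
\noindent\emph{Step 1. If $\cI'\subset\cI$, and $A\subset R$ is a subspace that does not depend on the positions of the vertices in $\cI'$, then for generic positions}
\begin{equation}\label{eq:fill}
\dim\Bigl(A+\sum_{k\in\cI'}V_k\Bigr)\,\geq\,\min\{N,\ \dim A+|\cI'|\}.
\end{equation}
The block $V_k$ does not involve the other vertices in $\cI'$. It therefore suffices to show that no nonzero functional $\phi$ on $R$ kills $V_k$ for all $x_k$. Let $j$ be the highest degree in which $\phi$ is nonzero. As a polynomial in $x_k$, the part of $\phi(\FF)$ of degree $j+1$ equals
\[
\phi\bigl((x_k\cdot t)^j\bigr)\cdot\sum_{\tau\ni k}\det(x_\tau).
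\]
The first factor is nonzero. So is the second, because some element of $V_k$ is nonzero at $t=0$, by Lemma \ref{lem:wronski}. Thus $\phi(\FF)$ is not constant in $x_k$, which proves (\ref{eq:fill}).

If $N\leq\gamma n$, then the proposition follows from (\ref{eq:fill}). If $M<N_{r-b}$, then it follows from Proposition \ref{prop:window}; we take $b\geq4D$ there. In the remaining case $r=O(n^{1/d})$, and hence
\begin{equation}\label{eq:small}
\gamma n<N\qquad\text{and}\qquad N-N_{r-b}=o(n).
\end{equation}
Fix $\cI_1\subset\cI$ with $\lfloor\gamma n/(2d)\rfloor$ elements. For $k\in\cI_1$, let $\Phi_k(x)$ be the span of the functions $1/\ell_\tau$ and $1/(\ell_j\ell_\tau)$, for $\tau\ni k$ and $j\in\tau$, with the vertex $k$ placed at $x$. This space does not involve the other vertices in $\cI_1$. Its dimension is at most a constant $l=l(d,D)\geq d$. Put $c_0=l+2l^2$.

\smallskip
\noindent\emph{Step 2. A set of blocks of size $M'$ that contains $V_k$ for all $k\in\cI_1$ has rank at least $\min\{M',N-c_0\}$.}

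If $M'>N$, we discard blocks of free vertices outside $\cI_1$ until the size lies between $N-d$ and $N$. This is possible by (\ref{eq:small}). So we may assume that $M'\leq N$, and that the set is dependent. Let $T\subset R$ be its span. Without the blocks from $\cI_1$ the set is independent, by (\ref{eq:small}) and Proposition \ref{prop:window}. Hence there is a vertex $k_0\in\cI_1$ such that, generically, some dependency has $\xi_{k_0}\neq0$.

Define $A$ as in the previous proof, by omitting the facets through $k_0$. It does not depend on $x_{k_0}$, it contains $V_k$ for all $k\in\cI_1\setminus k_0$, and $\dim A\leq\dim T+l$. For any subspace $A'\supset A$ put
\[
\cK(A',x)\,=\,\{\,\psi\in\Phi_{k_0}(x)\,:\,\psi\in A'\,\}.
\]
For generic $x$ this space of rational functions contains an element with a double pole along $\ell_x=0$, by Lemma \ref{lem:poles}(a).

We now enlarge $A$. Suppose that the generic dimension of $\cK$ increases when we add $\Phi_k(x_k)+\Phi_k(y)$, where $k\in\cI_1\setminus k_0$ has not been used before and $y$ is a new generic point. Then we add this space, and we repeat. The process stops after at most $l$ steps, with a space $A^+$ of dimension at most $\dim T+c_0$. Let $\cI_2$ be the set of unused vertices in $\cI_1\setminus k_0$. For $k\in\cI_2$ and generic data we have
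\[
\cK(A^+,x)\,=\,\cK\bigl(A^++\Phi_k(x_k)+\Phi_k(y),\,x\bigr).
\]
Moving the vertex $k$ from $x_k$ to $y$ changes each generator of $A^+$ by an element of $\Phi_k(x_k)+\Phi_k(y)$. So the right side is symmetric in $x_k$ and $y$. The left side does not involve $y$. Hence it does not depend on $x_k$ either.

Let $S\subset A^+$ be spanned by the spaces $\cK(A^+,x)$ for generic $x$. We have just shown that $S$ does not depend on the positions of the vertices in $\cI_2$. Lemma \ref{lem:span} applies, with $Q$ the product of $\ell_j^2$ over the neighbors of $k_0$, and gives $\dim S\geq N_{r-4D}$. By (\ref{eq:small}) we have $|\cI_2|\geq N-N_{r-4D}$. Now (\ref{eq:fill}) yields $A^+=R$, and therefore $\dim T\geq N-c_0$.

\smallskip
\noindent\emph{Step 3.} Put $c=1+c_0\,d(2D+1)$. The first assertion follows from Step 2. Suppose that $M\geq N+c$. Choose a set $\cI_3$ of $c_0$ vertices in $\cI\setminus\cI_1$. Discard $\RR\FF$, and discard the blocks of these vertices and of their neighbors. The remaining blocks have size at least $N$, so they have rank at least $N-c_0$ by Step 2. They do not involve the vertices in $\cI_3$. Putting back $V_k$ for $k\in\cI_3$ gives rank $N$, by (\ref{eq:fill}).
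\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Use the empty pinning, for which $M=nd+1$. For $n\geq n_0$ we apply Proposition \ref{prop:bounded}. For $n<n_0$, Proposition \ref{prop:window} gives dimension $nd$ for all but finitely many pairs $(n,r)$. These pairs are covered by enlarging $c$.
\end{proof}

\section{Three-Polytopes and Beyond}\label{sec:three}

We now close the gap in Theorem \ref{thm:sparse} for two classes of polytopes. Recall that the boundary complex of a free sum is the join of the boundary complexes of the summands.

\begin{theorem}\label{thm:three}
For each $d\geq3$ there is a constant $n_1$ such that the following types $\cP$ with $n\geq n_1$ vertices satisfy $\dim\cM_{[r]}(\cP)=\min\{nd,N_r-1\}$ for every $r$:
\begin{itemize}
\item[(a)] all types of simplicial polytopes, if $d=3$;
\item[(b)] the free sum of a polygon and a $(d-2)$-simplex, for any $d$.
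\end{itemize}
\end{theorem}

We shall degenerate the polytope so that some tangent vectors can be varied one at a time. An admissible pinning is \emph{flexible} if it satisfies two further conditions. First, each $E_k$ has dimension at least $d+1$, and it has a distinguished covariant subspace $U_k$ of dimension $d-1$. Second, for generic $X\in\cX$ and generic $\psi_k\in E_k$, there is a curve of configurations $X_\eps\to X$ such that, for every center $k$, each element of $U_k+\RR\psi_k$ is a limit of elements of $V_k(X_\eps)$.

\begin{proposition}\label{prop:flex}
Let $c$ and $n_0$ be as in Proposition \ref{prop:bounded}. Suppose that a $D$-degenerate type with $n\geq n_0$ vertices has a flexible pinning with $q=4c$ centers and complexity at most $s$. Then all its moment varieties $\cM_{[r]}(\cP)$ have the expected dimension.
\end{proposition}

\begin{proof}
Put $M=nd+1$. By Proposition \ref{prop:bounded} for the empty pinning, we may assume $|M-N|<c$. For $I\subset Y_0$, keep the block $E_k$ if $k\in I$, and replace it by $U_k$ otherwise. This gives an admissible pinning, whose blocks have total size at least $M-q+2|I|$. Let $T_I\subset R$ be their span.

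By semicontinuity, the generic rank of $W$ is at least the dimension of $T_\emptyset+\sum_k\RR\psi_k$. Rado's theorem on independent transversals \cite{Rado}, in its defect form, says that for generic $\psi_k\in E_k$ this dimension equals
\[
\min_{I\subset Y_0}\ \bigl(\dim T_I+q-|I|\bigr).
\]
We bound each term with Proposition \ref{prop:bounded}. If $|I|\leq3c$, then the term is at least
\[
\min\{M-q+2|I|,\,N-c\}+q-|I|\ \geq\ \min\{M,N\}.
\]
If $|I|>3c$, then the size exceeds $M+2c>N+c$, and so $T_I=R$.
\end{proof}

In our pinnings, the centers will be pairwise non-adjacent. Every nonzero element of $E_k$ will have a pole along $\ell_k=0$. Its other poles will be simple, and they will come from neighbors of $k$. In this situation, if (A1) holds and there is a free vertex, then (A2) follows from
\begin{itemize}
\item[(A3)] for every $j\in Y\setminus Y_0$, some facet is isolated at $j$.
\end{itemize}
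Indeed, consider a linear relation among the spaces in (A2), and apply Lemma \ref{lem:poles}. The double poles show that $\xi_j=0$ for $j\in Y\setminus Y_0$. The pole at a free vertex then shows that $\lambda=0$. Finally, the pole at each center $k$ shows that the term from $E_k$ is zero.

Here is our main source of flexible centers, which we call a \emph{wedge}. Suppose that the link of $k$ is the boundary of a sum of oriented $(d-1)$-simplices on its own vertices. Suppose that each of these simplices lies in one of $d-1$ affine hyperplanes $\{a_i=0\}$, and that these hyperplanes meet in a line $L$. Coning the simplices from $k$ gives
\begin{equation}\label{eq:wedge}
\FF\,=\,\FF'+\frac{a_1(x_k)\,G_1+\dots+a_{d-1}(x_k)\,G_{d-1}}{\ell_k},
\end{equation}
where $\FF'$ and the $G_i$ do not involve $x_k$. Here $G_i$ is a linear combination of the functions $1/\ell_\sigma$, for the simplices $\sigma$ in the $i$th hyperplane. We pin $x_k$ to $L$, and we require the $G_i$ to be linearly independent on $\ell_k=0$. With $v$ the direction of $L$, put
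\[
U_k\,=\,\frac{1}{\ell_k}\,{\rm span}(G_1,\dots,G_{d-1}),\qquad E_k\,=\,U_k\oplus\frac{v\cdot t}{\ell_k}\,U_k .
\]
Both spaces are covariant, because $U_k=V_k$, and $E_k$ is the sum of the spaces $(\ell_y/\ell_k)U_k$ for $y\in L$. We have $\dim E_k=2d-2\geq d+1$, and the poles are as described above.

Now move the center to $x_k+\eps\eta$. The derivatives of (\ref{eq:wedge}) with respect to $x_k$ converge to the elements of $U_k$. The derivative in the direction $v$, divided by $\eps$, converges to $(v\cdot t)\sum_i(\nabla a_i\cdot\eta)\,G_i/\ell_k^2$. As $\eta$ varies, this runs through all classes in $E_k/U_k$. So a wedge has the limit property that flexibility requires.

\begin{proof}[Proof of Theorem \ref{thm:three}(b)]
This type is $(d+1)$-degenerate. Let $\Delta$ be the vertex set of the simplex. As centers take $q$ vertices of the polygon, at mutual distance at least $4$ along the polygon. Let $Y$ consist of the centers and their neighbors. If $a$ and $b$ are the neighbors of a center $k$ in the polygon, then the link of $k$ bounds the sum of the $d-1$ simplices $\{a,b\}\cup(\Delta\setminus i)$, for $i\in\Delta$.

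We pin $x_k$ to the line through $x_a$ and $x_b$, and we leave all non-centers generic. This gives wedges. Indeed, $G_i$ is a nonzero multiple of $\ell_i/(\ell_a\ell_b\ell_\Delta)$, and these functions are independent on $\ell_k=0$. A facet with a free vertex contains no center, so (A1) holds. Every pinned non-center lies in such a facet, so (A3) holds. We conclude with Proposition \ref{prop:flex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}(a)]
The graph of $\cP$ is a planar triangulation. We call a vertex
\begin{itemize}
\item \emph{of kind A} if it has degree $3$ and all its neighbors have degree at least $5$;
\item \emph{of kind B} if it has degree $4$, or if it has degree $5$ or $6$ and no neighbor of smaller degree.
\end{itemize}
At least $n/4$ vertices have degree at most $6$. Starting from one of them, walk to neighbors of smaller degree for as long as possible. The last vertex is of kind A or B, or else it has degree $3$ and a neighbor of degree $4$. So we reach a vertex of kind A or B in at most four steps, through vertices of degree at most $6$. Hence the number of such vertices grows linearly in $n$.

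The closed neighborhoods of these vertices have at most $7$ elements. By the Sunflower Lemma \cite{ER}, for large $n$ there are $6q$ vertices of the same kind such that any two of their closed neighborhoods meet in the same set, the \emph{core}. The rest of each closed neighborhood is its \emph{petal}. Each chosen vertex lies in its own petal, since its degree is less than $6q-1$. The petals are thus connected, and contracting them gives a planar graph. That graph is $6$-colorable, so we find $q$ petals with no edges between them.

The $q$ chosen vertices in these petals are our centers, and $Y$ is the union of their closed neighborhoods. The core has at most two vertices, since the graph contains no $K_{3,3}$. For kind A it has at most one, since otherwise an edge would lie in $q$ facets. We place the core generically. We then treat each center $k$ separately, writing $v_1,\dots,v_g$ for its neighbors in cyclic order.

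\smallskip
\noindent\emph{Kind A.} Put $v_1,v_2,v_3$ in generic position on a generic line through the core, and let $x_k$ be generic. Define the covariant spaces
\[
U_k\,=\,\frac{{\rm span}(\ell_{v_1},\ell_{v_2})}{\ell_k^2\,\ell_{v_1}\ell_{v_2}\ell_{v_3}}
\quad\subset\quad
E_k\,=\,\frac{{\rm span}(1,t_1,t_2,t_3)}{\ell_k^2\,\ell_{v_1}\ell_{v_2}\ell_{v_3}} .
\]
We may assume that $v_3$ is not in the core. Displace it by $\eps\eta$, with $\eta$ generic. The three normals at $k$ become independent. By Lemma \ref{lem:tangent}, the space $V_k$ then consists of the fractions with the displayed denominator and with numerator in ${\rm span}(\ell_{v_1},\ell_{v_2},\ell_{v_3})={\rm span}(\ell_{v_1},\ell_{v_2},\eta\cdot t)$. Letting $\eps\to0$ gives the required limits.

\smallskip
\noindent\emph{Kind B.} By planarity, $v_1v_3$ and $v_2v_4$ are not both edges. We label the link so that $v_1v_3$ is not an edge. Then each of $v_4,\dots,v_g$ has degree at least $g$. For $g=4$ this holds because $v_1v_3$ would be an edge if $v_4$ had degree $3$.

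Let $H$ be a generic plane through the core vertices other than $v_2$. Put $v_3,\dots,v_g,v_1$ in generic position in $H$, let $v_2$ be generic in $\RR^3$, and let $x_k$ be generic on the line $v_1v_3$. The link bounds the triangle $v_1v_2v_3$ plus a polygon in $H$. In (\ref{eq:wedge}), let $G_1$ belong to the triangle and $G_2$ to the polygon. The value $G_2(0)$ is a nonzero multiple of the signed area of the polygon. So $G_2\neq0$, and it stays nonzero on $\ell_k=0$ for generic $x_k$ on the line. On that plane, $G_1$ has a pole along $\ell_{v_2}=0$, while $G_2$ does not. Thus we have a wedge.

\smallskip
In both cases the displacements for different centers do not interfere. It remains to verify (A1) and (A3). By construction, three non-centers are collinear only if they form the link of a center of kind A.

Suppose that two facets span the same plane, and that one of them has a free vertex. By genericity they have the same free vertices, so they contain no center. Moreover, their pinned vertices span the same affine subspace. Hence, up to labeling, they are $wv_1v_2$ and $wv_1v_3$, where $w$ is free and $v_1v_2v_3$ is the link of a center of kind A. But then $v_1$ has degree $4$, which was excluded. So a facet with a free vertex is isolated at each of its vertices. This proves (A1). It also proves (A3) for all pinned vertices that have a free neighbor.

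Every core vertex has a free neighbor. Indeed, its link is a cycle that meets all $q$ petals and contains at most one other core vertex, and no edge joins two petals. Now let $j$ be a non-center in the petal of $k$, and suppose that $j$ has no free neighbor. Then all neighbors of $j$ lie in $\{k,v_1,\dots,v_g\}$. This is impossible for kind A, where $j$ has degree at least $5$.

For kind B, our degree bounds show that $j$ equals $v_2$ or is adjacent to $v_2$. Hence $j$ lies in a facet $\{v_2,a,b\}$ that avoids $k$. Its plane meets $H$ in the line $ab$. Since $\{a,b\}\neq\{v_1,v_3\}$, this plane contains no further vertex of $\{k,v_1,\dots,v_g\}$. So the facet is isolated at $j$, and (A3) holds.

We have constructed a flexible pinning with $q$ centers and complexity at most $11q$. Proposition \ref{prop:flex}, with $D=5$, completes the proof.
\end{proof}

The dimension also tells us how many moments are needed to recover a polytope. Let $r_0$ be the least integer with $N_{r_0}\geq nd+1$. By counting parameters, the moments of order less than $r_0$ leave infinitely many candidates for a generic polytope.

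\begin{corollary}\label{cor:ident}
Let $P$ be a generic polytope of one of the types in Theorem \ref{thm:polygon} or Theorem~\ref{thm:three}. Only finitely many polytopes of that type share the moments of order at most $r_0$ with $P$. No other convex $d$-polytope with at most $n$ vertices shares its moments of order at most $r_0+1$.
\end{corollary}

\begin{proof}
The first claim holds because $\dim\cM_{[r_0]}(\cP)=nd$. For the second, we triangulate the boundary of the other polytope without new vertices. There are finitely many possible complexes. Fix one, with configuration $X'$.

The moments of order at most $r$ carry the same information as the cumulants $\kappa_I=\partial_t^I\log\FF\,|_{t=0}$ with $1\leq|I|\leq r$. Put $f_I=\kappa_I(X)-\kappa_I(X')$. Let $Z$ be an irreducible component of the complex variety $\{f_I=0:|I|\leq r_0+1\}$ that dominates the space of all $X$. Then $\dim Z\geq nd$. At a generic point of $Z$, the differentials of the $f_I$ with $|I|\leq r_0$ have rank at least $nd$, in an ambient space of dimension at most $2nd$. So their common kernel is the tangent space of $Z$.

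By (\ref{eq:shift}), differentiating the action of $\gamma_p$ on $(X,X')$ gives vector fields $\theta_1,\dots,\theta_d$ with $\theta_if_I=f_{I+e_i}$. These fields lie in that common kernel, so they are tangent to $Z$. By induction, all $f_I$ vanish on $Z$. A generic $X$ is in the image of no other component. Hence the two polytopes have the same moments of all orders, and they are equal.
\end{proof}

\section{Outlook}\label{sec:outlook}

Our results point to the following statement, which we have proved for $d\leq3$.

\begin{conjecture}
For each $d$, all but finitely many types of simplicial $d$-polytopes satisfy (\ref{eq:expected}) for every $r$.
\end{conjecture}

\noindent{\bf Few Vertices.}
We have not estimated the constant $n_1$ in Theorem \ref{thm:three}. That theorem does not cover small $3$-polytopes, such as the octahedron. In view of the exceptional cases in \cite{AH}, it would be interesting to know whether any of them violates (\ref{eq:expected}).

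\medskip
\noindent{\bf Higher Dimensions.}
For $D$-degenerate types with $d\geq4$, Theorem \ref{thm:sparse} leaves a bounded number of values of $n$ undecided in each order $r$. By Proposition \ref{prop:flex}, constructing flexible pinnings would decide them for large $n$.

\medskip
\noindent{\bf Dense Graphs.}
Our method for mixed moments does not reach neighborly polytopes in dimension $d\geq4$. There, moving one vertex changes every summand in (\ref{eq:W}). For moments along axes the situation is reversed, since Theorem \ref{thm:axes} holds for cyclic polytopes and fails for stacked ones with $n \geq d+2$ when $h\geq2$. Does it hold for every $h$-neighborly type?

\end{document}
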